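\documentclass[12pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\fd}{f_{\rm FD}}
\newcommand{\Vc}{V_{\rm cut}}
\DeclareMathOperator{\den}{den}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}

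\begin{document}

\title[Sharp accuracy of the Poisson-Landscape equation]{On the Sharp Accuracy of the Poisson-Landscape Equation in the Reduced Hartree-Fock Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the reduced Hartree-Fock equation and its two Landscape approximations each have exactly one solution in the semi-classical limit at low temperature, with no smallness condition on the band offset, the doping or the solution. The solutions differ by $O(\eps^{1/2}\beta^{3/2})$ in $H^2$, where $\eps$ is the semi-classical parameter and $\beta\le\eps^{-4/11}$ is the inverse temperature. Both exponents are optimal, so the approximation is valid for $\beta=o(\eps^{-1/3})$ and can fail at $\beta=\eps^{-1/3}$. We also compute the leading term of the error.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Reduced Hartree-Fock equation}
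Let $L$ be a positive integer and $\Om=\R^3/(L\Z)^3$. Functions on $\Om$ are real valued and are identified with periodic functions on $\R^3$. A semi-conductor is described by a dopant density $\kappa\in L^2(\Om)$, with mean value $\kappa_0$, and by a band-offset potential $V$. As in \cite{CMWZ}, we take $V$ to be \emph{Landscape admissible}: it is periodic and equals a positive constant $V_Q$ on each lattice cube $Q=j+[0,1)^3$, $j\in\Z^3$. We write $\delta=V_{\max}-V_{\min}$.

At inverse temperature $\beta$ and chemical potential $\mu$, the electric potential solves
\begin{equation}\label{eq:main}
 -\Delta\phi=\kappa-F(\phi,\mu),
\end{equation}
where $F$ is the density of electrons. The reduced Hartree-Fock (REHF) equation is the case
\[
 F_{\rm REHF}(\phi,\mu)=\den \fd\big(\beta(-\eps^2\Delta+V-\phi-\mu)\big),\qquad \fd(t)=\frac1{1+e^t}.
\]
The operator acts on $L^2(\R^3)$, $\den$ denotes the diagonal of its kernel, and $\eps$ is the semi-classical parameter. Existence and uniqueness for such equations rest on convexity \cite{Nier,Lev}. For the semi-classical limit at positive temperature in a mean-field scaling, see \cite{LMT}.

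\subsection{Landscape theory and effective equations}
The Landscape function of a positive Schr\"odinger operator $H$, introduced by Filoche and Mayboroda \cite{FM}, is the solution of $Hu=1$. Its reciprocal acts as an effective potential \cite{ADJMF}. Inserting it in the semi-classical density gives the Poisson-Landscape (PL) equation of \cite{PS1,PS2}, which requires no eigenfunctions. Chenn, Mayboroda, Wang and Zhang \cite{CMWZ} introduced a variant, the Landscape regularized semi-classical (LSC) equation. Given a reference energy $\Vc$, these equations are \eqref{eq:main} with
\begin{align*}
 F_{\rm PL}(\phi,\mu)&=\frac1{(2\pi\eps)^3}\int_{\R^3}\fd\big(\beta(p^2+W_1+\Vc-\mu)\big)\,dp,\\
 F_{\rm LSC}(\phi,\mu)&=\frac1{(2\pi\eps)^3}\int_{\R^3}\fd\big(\beta(p^2+W_2-\phi+\Vc-\mu)\big)\,dp,
\end{align*}
where $W_i=1/u_i$ and
\begin{equation}\label{eq:u12}
 (-\eps^2\Delta+V-\phi-\Vc)u_1=1,\qquad (-\eps^2\Delta+V-\Vc)u_2=1.
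\end{equation}
The density $F_{\rm PL}$ is defined for those $\phi$ for which the first operator in \eqref{eq:u12} is positive definite on $L^2(\Om)$.

The closest earlier result is the main theorem of \cite{CMWZ} (Theorem 1.2 of the arXiv version), of which we know no later improvement. It assumes $\eps\ll\delta\ll V_{\min}$, $\beta\approx\log(1/\eps)$ and $V_{\min}-\Vc\approx\delta^{1/4}$. It also assumes that one of the three equations has a solution $\phi_0$ with
\begin{equation}\label{eq:small}
 \|\phi_0\|_{H^2(\Om)}\le C\delta .
\end{equation}
It concludes that each of the other two has a solution, unique near $\phi_0$, at $H^2$ distance $O(\eps^{1/2-C\delta^{1/4}})$ from $\phi_0$. Whether \eqref{eq:small} holds is left open there.

We remove \eqref{eq:small}, the smallness of $\delta$ and the logarithmic relation between $\beta$ and $\eps$. We also prove global uniqueness and determine the optimal rate.

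\subsection{Results}
Define the thermal wavelength $\lambda$ and two related constants by
\[
 \lambda=\eps\sqrt\beta,\qquad Z=(4\pi\lambda^2)^{3/2},\qquad E_*=-\beta^{-1}\log Z .
\]
Fix $M\ge1$, arbitrarily large. Unless stated otherwise, the positive constants $c,C,\beta_0$ and those implicit in $\lesssim$, $\approx$ and $O(\cdot)$ depend only on $L$ and $M$. We write $\|\cdot\|_p$ for the norm of $L^p(\Om)$.

\begin{assumption}[Data]\label{a:data}
$V$ is Landscape admissible, $\delta\le M$, $\|\kappa\|_2\le M$ and $\kappa_0\ge1/M$.
\end{assumption}

\begin{assumption}[Reference energy]\label{a:ref}
The numbers $V_{\min}-\Vc$ and $a:=\mu+E_*-\Vc$ lie in $[1/M,M]$.
\end{assumption}

\begin{assumption}[Low temperature]\label{a:temp}
$\beta_0\le\beta\le\eps^{-4/11}$, where $\beta_0$ is a sufficiently large constant. In particular, $\eps\le\beta_0^{-11/4}$ is small.
\end{assumption}

The positivity of $\kappa_0$ is necessary, as one sees by integrating \eqref{eq:main}. Assumption \ref{a:ref} places no restriction on $V$ or $\kappa$: one may always take $\Vc=V_{\min}-1$ and $\mu=V_{\min}-E_*$. In the REHF and LSC equations, a change of $\mu$ only adds a constant to $\phi$. For the PL equation some condition on $a$ is needed, because $F_{\rm PL}\le e^{\beta a}$.

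\begin{theorem}[Main result]\label{thm:main}
Let Assumptions \ref{a:data}--\ref{a:temp} hold. For each $X\in\{{\rm REHF},{\rm PL},{\rm LSC}\}$, equation \eqref{eq:main} with $F=F_X$ has exactly one solution $\phi_X\in H^2(\Om)$. With $\rho_X=F_X(\phi_X,\mu)$, any two of these solutions satisfy
\begin{equation}\label{eq:rate}
 \|\phi_X-\phi_{X'}\|_{H^2(\Om)}+\|\rho_X-\rho_{X'}\|_2\lesssim\eps^{1/2}\beta^{3/2}.
\end{equation}
\end{theorem}

We compare each solution with the solution $\psi$ of the Poisson-Boltzmann equation
\begin{equation}\label{eq:PB}
 -\Delta\psi=\kappa-\rho,\qquad \rho=e^{\beta(\psi-V)},
\end{equation}
which does not involve $\eps$. Let $\Sigma\subset\Om$ be the union of the faces across which $V$ jumps. Let $\rho_+$ be the trace of $\rho$ on $\Sigma$ from the side where $V$ is smaller.

\begin{theorem}[Leading term of the error]\label{thm:lead}
Let Assumptions \ref{a:data}--\ref{a:temp} hold, let $V$ be non-constant, and let $J_{\min}$ be its smallest jump on $\Sigma$. For $X={\rm PL}$ or ${\rm LSC}$,
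\begin{align}
 \|\rho_{\rm REHF}-\rho_X\|_2&=\Big(\big(\tfrac\pi8\big)^{1/4}+o(1)\Big)\lambda^{1/2}\|\rho_+\|_{L^2(\Sigma)}+O(\eps^{1/2+c}\beta^{3/2}),\label{eq:lead}\\
 \|\rho_X-\rho\|_2&\lesssim(\eps\log\beta)^{1/2}\|\rho_+\|_{L^2(\Sigma)}+\eps^{1/2+c}\beta^{3/2},\label{eq:lead2}
\end{align}
where $o(1)\to0$ as $\beta J_{\min}\to\infty$. Formula \eqref{eq:lead} also holds with $\rho$ in place of $\rho_X$.
\end{theorem}

\begin{theorem}[Optimality]\label{thm:sharp}
Let $L\ge2$ and $\delta>0$. Let $V=V_{\min}$ on the wire $[0,1)^2\times\R$ and its periodic copies, and $V=V_{\min}+\delta$ elsewhere. Let $\kappa\equiv\kappa_0$ with $0<\kappa_0\le c_L\delta$, where $c_L>0$ depends only on $L$. Under Assumptions \ref{a:data}--\ref{a:temp}, for $X={\rm PL}$ or ${\rm LSC}$,
\[
 \|\phi_{\rm REHF}-\phi_X\|_{H^2(\Om)}\approx\eps^{1/2}\beta^{3/2}.
\]
If $\beta\le\eps^{-1/3}$, all three solutions satisfy $\|\Delta\phi\|_2\gtrsim\beta^{1/2}$.
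\end{theorem}

In particular, \eqref{eq:small} fails as $\beta\to\infty$ even for a small constant doping. Theorems \ref{thm:main} and \ref{thm:sharp} also locate the temperature at which the approximation breaks down.

\begin{corollary}
Let Assumptions \ref{a:data}--\ref{a:temp} hold and let $\eps\to0$. If $\eps\beta^3\to0$, the $H^2$ distances between the three solutions tend to zero. For the data of Theorem \ref{thm:sharp}, this condition is also necessary.
\end{corollary}

\begin{remark}
For fixed $V$ and $\kappa$ with $\delta$ small, the hypotheses of \cite{CMWZ} imply ours, with a suitable $M$, as $\eps\to0$. Indeed, $\int_\Om F$ lies between its values for the constant potentials $\inf(V-\phi_0)$ and $\sup(V-\phi_0)$. Hence \eqref{eq:small} and \eqref{eq:N} below give $\mu+E_*=V_{\min}+O(\delta)+o(1)$, so that $a\approx\delta^{1/4}$. In that regime \eqref{eq:rate} replaces $\eps^{1/2-C\delta^{1/4}}$ by $\eps^{1/2}|\log\eps|^{3/2}$. We make no claim for $\beta>\eps^{-4/11}$, and we do not track the dependence on $L$.
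\end{remark}

\begin{remark}
By Theorem \ref{thm:lead}, the Landscape equations have the same leading error as the unregularized equation \eqref{eq:PB}. The quantum density is depleted within distance $\eps\sqrt\beta$ of an interface, while the Landscape potential affects a layer of width $O(\eps\log\beta)$. This agrees with the observation in \cite{NBMG} that an effective potential for the density should depend on the temperature.
\end{remark}

The power of $\beta$ comes from the edges of the cubes. There $\psi$ can grow like the $2/3$ power of the distance, and $\rho$ can reach $\beta^2$ in a tube of radius $\beta^{-3/2}$. Corners contribute less, but only because the corresponding exponent at a corner exceeds $4/9$. We prove this in Appendix \ref{app}.

Section \ref{sec:PB} contains the estimates for \eqref{eq:PB}, and Section \ref{sec:exp} expands the three densities around $\rho$. Theorems \ref{thm:main} and \ref{thm:lead} are proved in Section \ref{sec:proof}, with the linear and nonlinear analysis postponed to Sections \ref{sec:lin} and \ref{sec:nonlin}. Theorem \ref{thm:sharp} is proved in Section \ref{sec:sharp}. Assumptions \ref{a:data}--\ref{a:temp} are in force throughout. We use standard elliptic theory \cite{GT} and the Feynman-Kac formula \cite{Sim}, but no estimate from \cite{CMWZ}.

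\section{Poisson-Boltzmann equation at low temperature}\label{sec:PB}

Let $z$ be the solution of $-\Delta z=\kappa-\kappa_0$ with mean zero, so that $\|z\|_{C^{1/2}}\lesssim\|z\|_{H^2}\lesssim1$. The functions
\[
 z-\|z\|_\infty+V_{\min}+\beta^{-1}\log\kappa_0,\qquad z+\|z\|_\infty+V_{\max}+\beta^{-1}\log\kappa_0
\]
are a subsolution and a supersolution of \eqref{eq:PB}. Hence \eqref{eq:PB} has a solution $\psi\in H^2(\Om)$, unique by monotonicity, and
\begin{equation}\label{eq:PBbasic}
 \|\psi-V\|_\infty\lesssim1,\qquad \int_\Om\rho=\kappa_0|\Om|\approx1 .
\end{equation}

For an open ball $B\subset\R^3$ put $\bar\rho(B)=\exp\big(\beta(\sup_B\psi-\inf_BV)\big)$. The \emph{screening length} $\ell(x)$ is the largest $s\in(0,1]$ such that
\begin{equation}\label{eq:ell}
 \beta s^2\bar\rho(B_s(x))\le1\qquad\text{and}\qquad\beta s^{1/2}\|\kappa\|_{L^2(B_s(x))}\le1 .
\end{equation}
Both left hand sides increase with the ball, so $\ell$ is $1$-Lipschitz. The definition is modeled on the critical radius of Shen \cite{Shen}.

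Let $E_0$ be the lowest Dirichlet eigenvalue of the complement of an octant in the sphere $\mathbb S^2$. By Lemma \ref{lem:corner}, we can fix once and for all
\begin{equation}\label{eq:alpha}
 \alpha\in(\tfrac49,\tfrac12)\quad\text{with}\quad\alpha(\alpha+1)<E_0 .
\end{equation}

\begin{theorem}\label{thm:ell}
We have
\[
 \ell\gtrsim\beta^{-1/\alpha},\qquad\int_\Om\ell^{-5}\lesssim\beta^{9/2},\qquad\|\rho_+\|_{L^2(\Sigma)}^2\lesssim\beta^{5/2}.
\]
\end{theorem}

The proof, given at the end of the section, bounds $\psi$ by solutions of linear problems with a large coupling constant on one cube. For such problems in a different setting, see \cite{Ag}. We first study them in the cones
\[
 K_j=\{x\in\R^3:x_1,\dots,x_j\ge0\},\qquad 0\le j\le3,
\]
to which we assign the exponents $(\gamma_0,\gamma_1,\gamma_2,\gamma_3)=(2,1,\frac23,\alpha)$.

\begin{lemma}\label{lem:cone}
Let $0<s\le r\le R$. If $g\in H^1(B_R)\cap C(\overline{B_R})$ is non-negative and $(-\Delta+s^{-2}\one_{K_j})g\le0$ in $B_R=B_R(0)$, then $\sup_{B_r}g\lesssim(r/R)^{\gamma_j}\sup_{B_R}g$.
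\end{lemma}

\begin{proof}
We may take $R=1$ and $\sup g=1$. If $j=0$, the maximum principle gives $g\le|x|^2+6s^2$. For $j\ge1$ we construct $b\in C^{0,\gamma_j}(\overline{B_2})$ with $b(0)=0$, $b\ge|x|^2$, and $\Delta b\le0$ in $B_2\setminus K_j$.

For $j=1$ let $H=\max(-x_1,0)$. For $j=2$ let
\begin{equation}\label{eq:H}
 H=(x_1^2+x_2^2)^{1/3}\sin(2\vartheta/3)\ \text{ outside }K_2,\qquad H=0\ \text{ on }K_2,
\end{equation}
where $\vartheta\in(0,3\pi/2)$ is the angle measured from a face of $K_2$. In both cases $0\le H\le2$ in $B_2$, and $H$ is harmonic with $|\nabla H|^2\ge1/4$ in $B_2\setminus K_j$. So $b=|x|^2+12H(2-H)$ has the required properties.

For $j=3$ take a smooth $\chi\ge0$ on $\mathbb S^2$ which is positive exactly on the open octant. By compactness, the lowest eigenvalue of $-\Delta_{\mathbb S^2}+T\chi$ tends to $E_0$ as $T\to\infty$. Fix $T$ for which it exceeds $\alpha(\alpha+1)$, and let $f>0$ be the smooth ground state. Then a large multiple of $|x|^\alpha f(x/|x|)$ serves as $b$.

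Let $b_s$ be the convolution of $b$ with a non-negative mollifier at scale $s$ supported in $K_3\cap B_s$. If $x\notin K_j$ and $y\in K_3$, then $x-y\notin K_j$. Hence $\Delta b_s\le0$ in $B_1\setminus K_j$. Moreover $|b_s-b|\lesssim s^{\gamma_j}$ and $|\Delta b_s|\lesssim s^{\gamma_j-2}$ in $B_1$. For a large constant $C$, the function $b_s+Cs^{\gamma_j}$ is therefore a supersolution in $B_1$ and is at least $1$ on $\partial B_1$. It follows that $g\lesssim(|x|+s)^{\gamma_j}$.
\end{proof}

Let $Q$ be an axis-parallel cube with side in $[\frac12,1]$, regarded as a subset of $\Om$. For $0<s\le1$ define on $\Om$
\[
 w_s^Q=(-\Delta+s^{-2}\one_Q)^{-1}|\kappa| .
\]
Put $p_*=(\frac23-\alpha)^{-1}$. By \eqref{eq:alpha}, $\frac92<p_*<6$.

\begin{proposition}\label{prop:w}
{\rm(a)} We have $w_s^Q\lesssim s^\alpha$ within distance $2s$ of $Q$.

{\rm(b)} There is a function $\bar w_s(x)\ge s^{1/2}\|\kappa\|_{L^2(B_s(x))}$ on $\Om$ such that $\sup_{B_s(x)}w_s^Q\lesssim\bar w_s(x)$ for every lattice cube $Q$ meeting $B_s(x)$, and
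\[
 \|\bar w_s\|_\infty\lesssim s^\alpha,\qquad\|\bar w_s\|_p\le C_p\,s^{2/3+2/p}\quad(3<p<p_*).
\]
\end{proposition}

\begin{proof}
Fix $x$, and let $R$ range over the numbers $s,2s,4s,\dots$ not exceeding $L$. Split $|\kappa|=\sum_R\kappa_R$ according to the distance to $x$ in $\Om$: it is less than $4s$ for $R=s$, and lies in $[2R,4R)$ for $R>s$. Put $g_R=(-\Delta+s^{-2}\one_Q)^{-1}\kappa_R$ and $G=(1-\Delta)^{-1}$. By the maximum principle,
\[
 0\le g_R\le(-\Delta+\one_Q)^{-1}\kappa_R=G\kappa_R+(-\Delta+\one_Q)^{-1}(1-\one_Q)G\kappa_R .
\]
The kernel of $G$ is $O(1/\dist)$, and $(-\Delta+\one_Q)^{-1}$ is bounded from $L^2(\Om)$ to $H^2(\Om)\subset L^\infty(\Om)$. Thus
\begin{equation}\label{eq:gR}
 \|g_R\|_\infty\lesssim R^{1/2}\|\kappa\|_{L^2(B_{4R}(x))}.
\end{equation}
For $R>s$, the function $g_R$ solves the homogeneous equation in $B_{2R}(x)$. Write $g^*_R(r)=\sup_{B_r(x)}g_R$.

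(a) Each $x\in\overline Q$ is the vertex of an octant whose intersection with $B_{1/4}(x)$ lies in $\overline Q$. Lemma \ref{lem:cone} and \eqref{eq:gR} give $g_R^*(2s)\lesssim(s/R)^\alpha R^{1/2}$. We sum over $R$, using $\alpha<1/2$.

(b) Let $t_1\le t_2\le t_3$ be the three numbers $\dist(x_i,\Z)$ in increasing order. Put $\tau_0=s$, $\tau_i=s+t_i$ for $1\le i\le3$, and $\tau_4=2L$. We claim that
\begin{equation}\label{eq:chain}
 g_R^*(r)\lesssim(r/r')^{\gamma_j}g_R^*(r')\quad\text{if }\ 2s\le r\le r'\le2R\ \text{ and }\ r,r'\in[\tau_j,\tau_{j+1}].
\end{equation}
We may assume that $r'/r$ is large. Since $\dist(x,Q)\le s$, each of the $j$ coordinates of $x$ nearest to $\Z$ is within $\tau_j$ of an endpoint of the corresponding side of $Q$. Move these coordinates to those endpoints, and call the new point $y$. Then $|y-x|\le2r$. The other coordinates are at distance at least $r'-s\ge r'/2$ from $\Z$, so they lie inside the corresponding sides of $Q$. Hence $\overline Q$ coincides in $B_{r'/(4L)}(y)$ with a copy of $K_j$ with vertex $y$. Lemma \ref{lem:cone}, applied in $B_{3r}(y)\subset B_{r'/(4L)}(y)\subset B_{r'}(x)$, proves \eqref{eq:chain}.

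Using \eqref{eq:chain} at most four times, we obtain $g_R^*(2s)\lesssim D_R(x)\|g_R\|_\infty$, where
\[
 D_R(x)=\Big(\frac sR\Big)^2\Big(1+\frac R{s+t_1}\Big)\Big(1+\frac R{s+t_2}\Big)^{1/3}\Big(1+\frac R{s+t_3}\Big)^{2/3-\alpha}.
\]
This also holds for $R=s$, since $D_s\ge1$. The pointwise assertions therefore hold with
\[
 \bar w_s(x)=\sum_RD_R(x)R^{1/2}\|\kappa\|_{L^2(B_{4R}(x))}.
\]
The $L^\infty$ bound follows from $D_R\lesssim(s/R)^\alpha$.

On an interval of length $R$, the mean of $\big(1+R/(s+\dist(t,\Z))\big)^q$ is $O((R/s)^{q-1})$ for fixed $q>1$, and $O(1)$ for fixed $q<1$. Let $3<p<p_*$. Summing over the six orderings of the coordinates, we see that the mean of $D_R^p$ on an axis-parallel cube of side $R$ is at most
\[
 C_p(s/R)^{2p}(R/s)^{p-1}(R/s)^{p/3-1}=C_p(s/R)^{2p/3+2}.
\]
Cover $[0,L]^3$ by a grid of such cubes $I$. Since $p\ge2$, we have $\sum_I\sup_{x\in I}\|\kappa\|^p_{L^2(B_{4R}(x))}\le C_p$. Consequently
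\[
 \|\bar w_s\|_p\le C_p\sum_R(s/R)^{2/3+2/p}R^{1/2+3/p}=C_p\,s^{2/3+2/p}\sum_RR^{1/p-1/6}.
\]
The last sum is bounded because $p<6$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ell}]
Let $Q$ be a lattice cube, $0<s\le1$, and $v=\psi-V_Q+\beta^{-1}\log(\beta s^2)$. On $Q$ we have $\rho=e^{\beta v}/(\beta s^2)\ge s^{-2}v$. Hence $(-\Delta+s^{-2}\one_Q)v\le|\kappa|$ on $\Om$, and so $v\le w_s^Q$. That is,
\begin{equation}\label{eq:barrier}
 \beta s^2e^{\beta(\psi-V_Q)}\le e^{\beta w_s^Q}\qquad\text{on }\Om .
\end{equation}
Let $s(x)$ be the largest $s\in\{1,\frac12,\frac14,\dots\}$ with $\beta\bar w_s(x)\le1$. By \eqref{eq:barrier} and Proposition \ref{prop:w}(b), both conditions in \eqref{eq:ell} hold at the radius $cs(x)$. Thus $\ell(x)\gtrsim s(x)\gtrsim\beta^{-1/\alpha}$.

If $s(x)=s<1$, then $\beta\bar w_{2s}(x)>1$. By Chebyshev's inequality,
\[
 s^{-5}\,|\{x:s(x)=s\}|\le C_p\,s^{-3}(\beta s^{2/3})^p=C_p\,\beta^{9/2}(\beta s^{2/3})^{p-9/2}.
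\]
Take $p=4$ when $\beta s^{2/3}\ge1$, and a fixed $p\in(\frac92,p_*)$ otherwise. Summing the two geometric series gives $\int_\Om\ell^{-5}\lesssim\beta^{9/2}$.

Finally, for $x\in\Sigma$ we have $\rho_+(x)\le1/(\beta\ell(x)^2)$, and $\ell\approx\ell(x)$ on the normal segment of length $\ell(x)/2$ issuing from $x$. Therefore $\int_\Sigma\rho_+^2\le\beta^{-2}\int_\Sigma\ell^{-4}\lesssim\beta^{-2}\int_\Om\ell^{-5}\lesssim\beta^{5/2}$.
\end{proof}

\section{Expansion of the electron density}\label{sec:exp}

From now on we use the unknown $\psi'=\phi+\mu+E_*$ and write $F_X(\psi')$ for $F_X(\phi,\mu)$. Let
\[
 N(t)=\frac1{(2\pi\eps)^3}\int_{\R^3}\fd(\beta p^2-t-\log Z)\,dp .
\]
Note that $(2\pi\eps)^{-3}\int e^{-\beta p^2}dp=1/Z$. The inequalities $0\le e^{-t}-\fd(t)\le e^{-2t}$, $0<-\fd'\le\fd$ and, for $t\ge0$, $\fd(t)\ge e^{-t}/2$ give
\begin{equation}\label{eq:N}
 0\le e^t-N(t)\le Ze^{2t},\qquad0<N'(t)\le e^t,\qquad N(t)\ge\tfrac12\min(e^t,Z^{-1}).
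\end{equation}
In this notation $u_1$ is the Landscape function of the potential $V-\psi'+a$, and
\begin{equation}\label{eq:FN}
 F_{\rm PL}(\psi')=N(\beta(a-W_1)),\qquad F_{\rm LSC}(\psi')=N(\beta(\psi'-W_2-\Vc)).
\end{equation}

\subsection{The Landscape potential as an average}

\begin{lemma}\label{lem:avg}
Let $q\in L^\infty(\Om)$ satisfy $q\ge1/(2M)$. Let $G_q$ be the Green function of $-\eps^2\Delta+q$ on $\R^3$, and let $u=1/W$ be the Landscape function. Then $P_x(dy)=W(x)G_q(x,y)\,dy$ is a probability measure, and
\begin{equation}\label{eq:avg}
 W(x)=\int q\,dP_x,\qquad0<G_q(x,y)\le\frac{e^{-c|x-y|/\eps}}{4\pi\eps^2|x-y|}.
\end{equation}
\end{lemma}

\begin{proof}
We have $u(x)=\int G_q(x,y)\,dy$. Since $(-\eps^2\Delta+q)1=q$, we also have $1=\int G_q(x,y)q(y)\,dy$. The bound on $G_q$ follows by comparison with the constant potential $1/(2M)$.
\end{proof}

\subsection{A covering adapted to the screening length}
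Put
\[
 \Lambda=\log(1/\eps),\qquad h=\lambda\Lambda .
\]
By Vitali's lemma we can cover $\Om$ by finitely many balls $B_j=B_{r_j}(x_j)$, with $r_j=\ell(x_j)/\Lambda^2$, such that the balls $\frac15B_j$ are disjoint. Since $\ell$ is $1$-Lipschitz, the balls $3B_j$ have bounded overlap, and two of them that meet have comparable radii. Set
\[
 \rho_j=\bar\rho(2B_j),\qquad\theta_j=h/r_j,\qquad\theta=\max_j\theta_j,\qquad S=\sum_jr_j^{-2}.
\]
Since $\frac12+\frac1\alpha<\frac{11}4$, Assumption \ref{a:temp} gives an absolute constant $\sigma>0$ with
\begin{equation}\label{eq:sigma}
 \lambda\beta^{1/\alpha}\le\eps^\sigma .
\end{equation}
By Theorem \ref{thm:ell}, $S\lesssim\Lambda^{10}\int_\Om\ell^{-5}\lesssim\Lambda^{10}\beta^{9/2}$. The same theorem and \eqref{eq:ell} now yield
\begin{equation}\label{eq:scales}
 \beta\rho_j\le r_j^{-2},\qquad\beta\rho_j\lesssim\beta^{9/2}\le\eps^{-2},\qquad\eps\le\theta_j\le\theta\lesssim\Lambda^3\eps^\sigma,\qquad h\beta^{-2}S\lesssim\Lambda^{11}\eps\beta^3 .
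\end{equation}

We call $B_j$ \emph{active} if $\rho_j\ge\eps^{10}$. We will twice use the interior estimate
\begin{equation}\label{eq:interior}
 \|\nabla v\|_{L^6(B_{2r})}\lesssim r^{-1/2}\|v\|_{L^\infty(B_{3r})}+\|\Delta v\|_{L^2(B_{3r})}.
\end{equation}

\begin{lemma}\label{lem:active}
If $B_j$ is active, then $\|\beta\nabla\psi\|_{L^6(3B_j)}\lesssim r_j^{-1/2}$, and $\rho\gtrsim\rho_j$ on a set $A_j\subset3B_j$ with $|A_j|\gtrsim|B_j|$.
\end{lemma}

\begin{proof}
Let $\ell=\ell(x_j)$, $B=B_\ell(x_j)$ and $v=\beta(\sup_B\psi-\psi)$. Then $v\ge0$ in $B$, and \eqref{eq:ell} gives $\|\Delta v\|_{L^2(B)}\lesssim\ell^{-1/2}$. Also $\inf_{2B_j}v\le\log(\bar\rho(B)/\rho_j)\lesssim\Lambda$. Harnack's inequality gives
\[
 \sup_{\frac34B}v\lesssim\inf_{\frac34B}v+\ell^{1/2}\|\Delta v\|_{L^2(B)}\lesssim\Lambda .
\]
By \eqref{eq:interior}, $\|\nabla v\|_{L^6(\frac12B)}\lesssim\Lambda\ell^{-1/2}=r_j^{-1/2}$, which proves the first claim. By Morrey's inequality, $\beta\psi$ oscillates by $O(1)$ on $3B_j$. We take $A_j=Q\cap3B_j$, where $Q$ is a lattice cube meeting $2B_j$ with $V_Q=\inf_{2B_j}V$.
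\end{proof}

\subsection{The interface layer}
We will look for solutions $\psi'=\psi+\eta$ with $\eta$ in
\[
 \cK=\big\{\eta\in W^{1,6}(\Om):\ \|\beta\eta\|_\infty\le1,\ \ \|\beta\nabla\eta\|_{L^6(2B_j)}\le r_j^{-1/2}\text{ for all }j\big\}.
\]
This is a compact convex subset of $C(\Om)$. For $\eta\in\cK$, \eqref{eq:PBbasic} and \eqref{eq:scales} give $-C\le\psi'-V\le C\beta^{-1}\log\beta$. Hence both potentials in \eqref{eq:u12} lie between $1/(2M)$ and $C$, and Lemma \ref{lem:avg} applies to them. Define the remainder
\[
 \cR=\cR_X(\eta)=F_X(\psi+\eta)-\rho e^{\beta\eta}.
\]

Let $\Sigma^\circ$ be the set of points of $\Sigma$ at distance more than $h$ from all lattice edges. For $x'\in\Sigma^\circ$, let $J>0$ be the jump of $V$ at $x'$, and let $n$ be the unit normal pointing to the side where $V$ is smaller. The interface layer is
\[
 U=\{x'+tn:\ x'\in\Sigma^\circ,\ |t|<h\}.
\]
Let $\omega=(\omega_1,\omega_2,\omega_3)$ be a Brownian bridge from $0$ to $0$ on $[0,1]$ whose components have variance $2\tau(1-\tau)$. For $b>0$ put
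\[
 \Phi_b(t)=\E\exp\Big(-b\int_0^1\one_{\{t+\omega_1(\tau)<0\}}\,d\tau\Big)-\exp\big(-b\one_{\{t<0\}}\big).
\]
By the reflection principle, $t+\omega_1$ changes sign with probability $e^{-t^2}$. Hence $|\Phi_b(t)|\le e^{-t^2}$, and $\Phi_b(t)\to-e^{-t^2}\one_{\{t>0\}}$ for $t\neq0$ as $b\to\infty$. By dominated convergence,
\begin{equation}\label{eq:profile}
 \int_{-T}^T\Phi_b(t)^2\,dt\longrightarrow\int_0^\infty e^{-2t^2}dt=\sqrt{\pi/8}\qquad\text{as }b,T\to\infty .
\end{equation}

\begin{theorem}\label{thm:exp}
The map $\cR_X:\cK\to L^2(\Om)$ is continuous for the uniform topology on $\cK$. For each $\eta\in\cK$ there is a function $Y$, vanishing outside $U$ and given on $U$ by
\[
 Y(x'+tn)=\rho_+(x')\,e^{\beta\eta(x')}\,\Phi(x',t),
\]
with the following properties.
\begin{enumerate}
\item For ${\rm REHF}$, $\Phi=\Phi_{\beta J}(t/\lambda)$. For ${\rm PL}$ and ${\rm LSC}$, $|\Phi|\lesssim\min(1,\beta e^{-c|t|/\eps})$.
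\item If $B_j$ is not active, then $|\cR|+|Y|\lesssim\eps^{10}$ on $B_j$.
\item If $B_j$ is active, then $\|\cR-Y\|_{L^2(B_j)}\lesssim\rho_j\theta_j|B_j|^{1/2}$ and
\begin{equation}\label{eq:Rq}
 \|\cR\|_{L^q(B_j)}\lesssim\rho_j(\theta_j|B_j|)^{1/q},\qquad1\le q\le2 .
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
\textbf{Step 1: continuity.} For PL and LSC this is clear from \eqref{eq:FN}. For REHF let $A=\beta(-\eps^2\Delta+V-\phi-\mu)$ and $k_x=e^{-A/2}(\cdot,x)$. Since $\fd(A)=e^{-A/2}(1-\fd(A))e^{-A/2}$,
\begin{equation}\label{eq:kx}
 F_{\rm REHF}(x)=\langle k_x,(1-\fd(A))k_x\rangle .
\end{equation}
The operator $\fd(A)$ is norm continuous in $\phi\in L^\infty$. By the Feynman-Kac formula, so is $k_x\in L^2(\R^3)$, uniformly in $x$.

\textbf{Step 2: a common formula.} Let $F^0$ be obtained from $F_X$ by replacing $\fd(t)$ with $e^{-t}$. By the Feynman-Kac formula and Lemma \ref{lem:avg},
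\begin{equation}\label{eq:common}
 F^0(x)=\E\exp\Big(\beta\int\psi'\,d\nu_x-\beta\int V\,d\nu_x'\Big)
\end{equation}
with the following probability measures. For REHF, $\nu_x=\nu_x'$ is the occupation measure of the path $x+\lambda\omega$. For PL, $\nu_x=\nu'_x=P_x$ with $q=V-\psi'+a$. For LSC, $\nu_x$ is the point mass at $x$, and $\nu_x'=P_x$ with $q=V-\Vc$. In the last two cases nothing is random.

\textbf{Step 3: localization.} Let $x\in B_j$. Since $\theta$ is small, $B_{2h}(x)\subset2B_j$. For REHF, condition on $\sup|\omega|<\Lambda$, which fails with probability $O(e^{-c\Lambda^2})$. For PL and LSC, replace $P_x$ by its normalized restriction to $B_h(x)$. By \eqref{eq:avg},
\begin{equation}\label{eq:tail}
 P_x(|y-x|\ge t)\lesssim e^{-ct/\eps},
\end{equation}
so the discarded mass is $O(\eps^{c\sqrt\beta})=O(\eps^{20})$. Let $F^1$ be the resulting modification of \eqref{eq:common}. Its measures are supported in $B_h(x)$, so the exponential in it is at most $e\rho_j$. By \eqref{eq:PBbasic} and \eqref{eq:scales}, $F^0=F^1+O(\eps^{12})$.

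For PL and LSC, \eqref{eq:N} gives $0\le F^0-F_X\le Z(F^0)^2$. For REHF, \eqref{eq:kx} gives
\[
 0\le F^0(x)-F_X(x)\le e^{-2A}(x,x)\le Z\,\E\exp\Big(2\beta\int_0^1(\psi'-V)(x+\sqrt2\lambda\omega(\tau))\,d\tau\Big).
\]
In all cases the difference is $O(Z\rho_j^2+\eps^{12})$. Since $Z\rho_j\lesssim\lambda^3r_j^{-2}\le\theta_j$, we obtain
\[
 \cR=F^1-\rho e^{\beta\eta}+O(\rho_j\theta_j+\eps^{12})\qquad\text{on }B_j .
\]

For $x=x'+tn\in U$, let $\mathbb H=\{y:(y-x')\cdot n<0\}$ and define, with the measures of Step 2,
\[
 \Phi(x',t)=\E\,e^{-\beta J\nu_x'(\mathbb H)}-e^{-\beta J\one_{\mathbb H}(x)} .
\]
Item (1) follows from this definition and \eqref{eq:tail}. On $B_j$ we have $|Y|\le e\rho_j$, and item (2) follows as well.

\textbf{Step 4: active balls.} Now $\eps^{12}\le\rho_j\theta_j$, and $\|\beta\nabla\psi'\|_{L^6(2B_j)}\lesssim r_j^{-1/2}$ by Lemma \ref{lem:active}. We estimate $F^1-\rho e^{\beta\eta}-Y$ on three parts of $B_j$.

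The points within distance $2h$ of a lattice edge form a set of measure $O(\theta_j^2|B_j|)$. On it, each of the three terms is $O(\rho_j)$.

If $x$ is neither in this set nor in $U$, then $V$ is constant on $B_h(x)$. The localized measure $\E\nu_x$ is at most $C$ times the translate by $x$ of a fixed probability measure $k$ on $B_h(0)$. For PL this follows from \eqref{eq:avg}. Hence
\[
 |F^1-\rho e^{\beta\eta}|(x)\lesssim\rho_j\,\beta\int|\psi'(x+y)-\psi'(x)|\,k(dy).
\]
The $L^2(B_j)$ norm of the right hand side is at most $\rho_jh\|\beta\nabla\psi'\|_{L^2(2B_j)}\lesssim\rho_j\theta_j|B_j|^{1/2}$.

If $x\in U$, then $V$ equals a constant plus $J\one_{\mathbb H}$ on $B_h(x)$. By Morrey's inequality, $\beta|\psi'-\psi'(x')|\lesssim\theta_j^{1/2}$ on that ball. Replacing $\psi'$ by $\psi'(x')$, and undoing the localization as in Step 3, gives $F^1-\rho e^{\beta\eta}=Y+O(\rho_j\theta_j^{1/2})$. Moreover $|U\cap B_j|\lesssim\theta_j|B_j|$.

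These three bounds prove the estimate for $\cR-Y$. It implies \eqref{eq:Rq} by H\"older's inequality, since $|Y|\le e\rho_j\one_U$ on $B_j$.
\end{proof}

\section{Proof of the main results: Theorems \ref{thm:main} and \ref{thm:lead}}\label{sec:proof}

Fix $X$. For $\eta\in\cK$ put
\[
 m=m_\eta=\beta\rho\int_0^1e^{t\beta\eta}\,dt,\qquad\text{so that}\qquad m\approx\beta\rho,\quad m\eta=\rho(e^{\beta\eta}-1).
\]
Subtracting \eqref{eq:PB}, we see that $\psi+\eta$ solves equation $X$ if and only if
\[
 (-\Delta+m_\eta)\eta=-\cR_X(\eta).
\]
We need two theorems, which are proved in Sections \ref{sec:lin} and \ref{sec:nonlin}.

\begin{theorem}\label{thm:lin}
For $\eta\in\cK$, the function $\zeta=-(-\Delta+m_\eta)^{-1}\cR_X(\eta)$ belongs to $\cK\cap H^2(\Om)$, and
\[
 \|\beta\zeta\|_\infty\lesssim\eps^c,\qquad\|m_\eta\zeta\|_2\lesssim\eps^{1/2+c}\beta^{3/2}.
\]
\end{theorem}

\begin{theorem}\label{thm:uniq}
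Each of the three equations has at most one solution in $H^2(\Om)$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorems \ref{thm:exp} and \ref{thm:lin}, $\eta\mapsto\zeta$ is a continuous map of $\cK$ into itself. Schauder's theorem provides a fixed point $\eta$. Then $\phi_X=\psi+\eta-\mu-E_*$ is a solution, and it is the only one by Theorem \ref{thm:uniq}.

We have $\rho_X-\rho=\Delta\eta=m\eta+\cR$. By Theorem \ref{thm:exp} and \eqref{eq:scales},
\begin{equation}\label{eq:RY}
 \|\cR-Y\|_2^2\lesssim\sum_j\rho_j^2\theta_j^2|B_j|+\eps^{20}\lesssim\theta h\beta^{-2}S+\eps^{20}\lesssim\eps^{1+2c}\beta^3 .
\end{equation}
Together with Theorem \ref{thm:lin}, this gives
\begin{equation}\label{eq:rhoY}
 \|\rho_X-\rho-Y\|_2\lesssim\eps^{1/2+c}\beta^{3/2}.
\end{equation}
Next,
\begin{equation}\label{eq:Ynorm}
 \|Y\|_2^2=\int_{\Sigma^\circ}\rho_+^2\,e^{2\beta\eta}\int_{-h}^h\Phi(x',t)^2\,dt\,dx'.
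\end{equation}
The inner integral is $O(\lambda)$ for REHF. For PL and LSC it is $O(\eps\log\beta)$, which is also $O(\lambda)$. By Theorem \ref{thm:ell}, $\|Y\|_2^2\lesssim\lambda\beta^{5/2}=\eps\beta^3$. Hence $\|\Delta\eta\|_2=\|\rho_X-\rho\|_2\lesssim\eps^{1/2}\beta^{3/2}$.

By \eqref{eq:PBbasic}, the mean $\bar\eta$ of $\eta$ satisfies
\[
 |\bar\eta|\lesssim\int_\Om\rho|\eta|+\|\eta-\bar\eta\|_\infty\lesssim\|m\eta\|_2+\|\Delta\eta\|_2 .
\]
So $\|\eta\|_{H^2}\lesssim\eps^{1/2}\beta^{3/2}$ for each $X$, and \eqref{eq:rate} follows from the triangle inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lead}]
Estimate \eqref{eq:lead2} follows from \eqref{eq:rhoY} and \eqref{eq:Ynorm}. Let $\beta J_{\min}\to\infty$. Then $\beta\to\infty$ and $\eps\to0$. For REHF, the inner integral in \eqref{eq:Ynorm} is $(\sqrt{\pi/8}+o(1))\lambda$ by \eqref{eq:profile}, and $e^{2\beta\eta}=1+O(\eps^c)$ by Theorem \ref{thm:lin}. As in \eqref{eq:RY},
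\[
 \lambda\int_{\Sigma\setminus\Sigma^\circ}\rho_+^2\lesssim\lambda\sum_j\rho_j^2hr_j\lesssim\sum_j\rho_j^2\theta_j^2|B_j|\lesssim\eps^{1+2c}\beta^3 .
\]
With \eqref{eq:rhoY}, this proves \eqref{eq:lead} with $\rho$ in place of $\rho_X$. Since $\eps\log\beta=o(\lambda)$, formula \eqref{eq:lead} itself now follows from \eqref{eq:lead2}.
\end{proof}

\section{Linear analysis}\label{sec:lin}

The potential $m$ may be exponentially small on part of $\Om$ and very large near the edges. We therefore estimate $\zeta$ in spaces weighted by $\rho$.

\begin{proof}[Proof of Theorem \ref{thm:lin}]
\textbf{Step 1: a rough bound.} We have $\int m\gtrsim1$ and $\|m\|_\infty\lesssim\eps^{-2}$. If $\bar f$ is the mean of $f$, then $\bar f^2\int m\le2\int mf^2+2\|m\|_\infty\|f-\bar f\|_2^2$. Poincar\'e's inequality gives
\begin{equation}\label{eq:coercive}
 \|f\|_{H^1}^2\lesssim\eps^{-2}\int_\Om(|\nabla f|^2+mf^2).
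\end{equation}
So $-\Delta+m$ is invertible, and
\begin{equation}\label{eq:rough}
 \|f\|_{H^2}+\|mf\|_2\lesssim\eps^{-4}\|(-\Delta+m)f\|_2 .
\end{equation}
Let $\cR'$ be the restriction of $\cR$ to the union of the active balls, and let $\xi=-(-\Delta+m)^{-1}\cR'$. By Theorem \ref{thm:exp} and \eqref{eq:rough},
\begin{equation}\label{eq:xi}
 \|\zeta-\xi\|_{H^2}+\|m(\zeta-\xi)\|_2\lesssim\eps^6,\qquad\|\beta\xi\|_{C^{1/2}}\lesssim\eps^{-6}.
\end{equation}

\textbf{Step 2: weighted estimates.} In Steps 2--4, sums run over the active balls. For $p\ge2$ put $f=|\xi|^{p/2}$ and
\[
 \cE_p=\int_\Om(|\nabla f|^2+mf^2),\qquad a_j=\Big(\frac1{|3B_j|}\int_{3B_j}|\xi|^{3p}\Big)^{1/(3p)} .
\]
The constants in this step do not depend on $p$. Testing the equation for $\xi$ with $|\xi|^{p-2}\xi$, and using \eqref{eq:Rq} with $q=3/2$, we find
\begin{equation}\label{eq:test}
 \cE_p\le p\int_\Om|\cR'||\xi|^{p-1}\lesssim p\sum_j\rho_j|B_j|\,\theta_j^{2/3}a_j^{p-1}.
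\end{equation}
Let $A_j$ be the set in Lemma \ref{lem:active}. The Sobolev-Poincar\'e inequality gives
\[
 |B_j|a_j^p\lesssim r_j^2\int_{3B_j}|\nabla f|^2+\int_{A_j}f^2 .
\]
Multiply by $\beta\rho_j$ and sum over $j$. Since $\beta\rho_jr_j^2\le1$, and $\beta\rho_j\lesssim m$ on $A_j$, we get $\sum_j\rho_j|B_j|a_j^p\lesssim\cE_p/\beta$. H\"older's inequality in \eqref{eq:test} now yields
\begin{equation}\label{eq:Ep}
 \beta\,(\cE_p/\beta)^{1/p}\lesssim p\Big(\sum_j\rho_j|B_j|\,\theta_j^{2p/3}\Big)^{1/p}.
\end{equation}

\textbf{Step 3: the bound on $m\zeta$.} With $p=9/2$, \eqref{eq:Ep} and \eqref{eq:scales} give
\[
 \int_\Om\rho|\beta\xi|^{9/2}\lesssim h^3\sum_j\rho_j\le h^3\beta^{-1}S .
\]
On every ball of the covering, $\rho\le\beta^{-1}r_j^{-2}$ and $r_j\ge h/\theta$. Hence $\int_\Om\rho^{14/5}\lesssim\beta^{-14/5}(\theta/h)^{3/5}S$. By H\"older's inequality and \eqref{eq:scales},
\[
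 \|m\xi\|_2^2\lesssim\Big(\int_\Om\rho|\beta\xi|^{9/2}\Big)^{4/9}\Big(\int_\Om\rho^{14/5}\Big)^{5/9}\lesssim\theta^{1/3}h\beta^{-2}S\lesssim\eps^{1+2c}\beta^3 .
\]
By \eqref{eq:xi}, the same bound holds for $\|m\zeta\|_2^2$.

\textbf{Step 4: the uniform bound.} Take $p=\Lambda$, so that $\eps^{-1/p}=e$. By Lemma \ref{lem:active}, $\sum_j\rho_j|B_j|\lesssim\int\rho\lesssim1$. Therefore \eqref{eq:coercive} and \eqref{eq:Ep} give $\|\beta\xi\|_p\lesssim\Lambda\theta^{2/3}$. Compare $\beta\xi$ with its averages over balls of radius $\eps^{14}$. By \eqref{eq:xi},
\[
 \|\beta\zeta\|_\infty\lesssim\eps^{-42/p}\|\beta\xi\|_p+\eps\lesssim\Lambda\theta^{2/3}\lesssim\eps^c .
\]

\textbf{Step 5: $\zeta\in\cK$.} Let $B_j$ be any ball of the covering. By \eqref{eq:ell}, $m\lesssim r_j^{-2}$ on $3B_j$. The ball $3B_j$ meets a bounded number of balls $B_k$, all with $r_k\approx r_j$. So Theorem \ref{thm:exp} gives $\|\beta\cR\|_{L^2(3B_j)}\lesssim\theta^{1/2}r_j^{-1/2}$. Since $\Delta\zeta=m\zeta+\cR$, \eqref{eq:interior} yields
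\[
 \|\beta\nabla\zeta\|_{L^6(2B_j)}\lesssim\big(\|\beta\zeta\|_\infty+\theta^{1/2}\big)r_j^{-1/2}\lesssim\eps^cr_j^{-1/2}.
\]
As $\eps$ is small, $\zeta\in\cK$.
\end{proof}

\section{Nonlinear analysis}\label{sec:nonlin}

In this section we prove Theorem \ref{thm:uniq}. Let $\psi_1,\psi_2$ be two solutions of the same equation, written in the variable $\psi'$. Let $\rho^{(1)},\rho^{(2)}$ be their densities and $\zeta=\psi_1-\psi_2$.

\subsection{Proof of Theorem \ref{thm:uniq}: REHF and LSC cases}
These cases follow from the usual monotonicity argument; compare \cite{Nier,Lev} and \cite[Appendix B]{CMWZ}. We have
\[
 \int_\Om|\nabla\zeta|^2+\int_\Om(\rho^{(1)}-\rho^{(2)})\zeta=0 .
\]
For LSC the second integrand is non-negative. For REHF, the second integral is an average over the Bloch fibers of
\[
 \beta^{-1}\Tr\big[(\fd(A)-\fd(B))(B-A)\big]=\beta^{-1}\sum_{i,k}(\fd(a_i)-\fd(b_k))(b_k-a_i)|\langle e_i,e_k'\rangle|^2\ge0 .
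\]
Here $A,B$ are the fibers of the two operators $\beta(-\eps^2\Delta+V-\phi-\mu)$, with eigenpairs $(a_i,e_i)$ and $(b_k,e'_k)$. In both cases $\zeta$ is therefore constant. Adding a positive constant to $\psi'$ strictly increases $\int_\Om F_X$, so $\zeta=0$. \qed

\subsection{Proof of Theorem \ref{thm:uniq}: PL case}
Here monotonicity is not available, and we first bound an arbitrary solution. The proof uses the Feynman-Kac representation of the Landscape function; for related uses of Brownian motion, see \cite{St}. In this subsection $s=\beta^{-1/\alpha}$, so that $\lambda/s\le\eps^\sigma$ by \eqref{eq:sigma}.

\begin{lemma}\label{lem:apriori}
Let $\psi'\in H^2(\Om)$ solve the PL equation and put $q=V-\psi'+a$. Then
\[
 W_*\le q\lesssim\beta^4,\qquad\text{where}\quad W_*=a-\beta^{-1}\log\frac C{\beta s^2}\in[a/2,a].
\]
\end{lemma}

\begin{proof}
Let $\rho'\ge0$ be the density, so that $\int\rho'=\int\kappa$. Testing the positive operator $-\eps^2\Delta+q$ on a constant shows that $\psi'-V$ has mean less than $a$. The Green function of $-\Delta$ on $\Om$ is square integrable and bounded below, so $\psi'$ exceeds its own mean by at most $C$. Hence
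\begin{equation}\label{eq:up}
 \psi'-V\le C .
\end{equation}

With $z$ as in Section \ref{sec:PB}, we have $\Delta(\psi'-z)\ge-\kappa_0$ and $\|z\|_{C^{1/2}}\lesssim1$. So $e^{t\Delta}\psi'\ge\psi'-C\lambda^{1/2}$ for $0\le t\le\lambda^2$. Let $Q$ be a lattice cube and $Q'$ the concentric cube of side $1-2s$. For $x\in Q'$ and $0\le\tau\le\beta$,
\[
 (e^{\tau\eps^2\Delta}q)(x)\le q(x)+C\lambda^{1/2}+Ce^{-cs^2/\lambda^2}\le k:=\max(q(x),0)+\beta^{-1}.
\]
Here we used $\beta\lambda^{1/2}\le\eps^{\sigma/2}$, which follows from \eqref{eq:sigma} and $\alpha<1/2$. By the Feynman-Kac formula and Jensen's inequality, the Landscape function $u=1/W$ of $q$ satisfies
\[
 u(x)=\int_0^\infty\big(e^{-t(-\eps^2\Delta+q)}1\big)(x)\,dt\ge\int_0^\beta\exp\Big(-\int_0^t(e^{\tau\eps^2\Delta}q)(x)\,d\tau\Big)dt\ge\frac{1-e^{-\beta k}}k .
\]
Thus $W(x)\le k+k/(e^{\beta k}-1)\le k+\beta^{-1}$. By \eqref{eq:N} and \eqref{eq:FN},
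\[
 \rho'\ge\min\Big(\tfrac12e^{\beta(\psi'-V_Q)-2},\ \tfrac12e^{\beta a-2},\ \tfrac12Z^{-1}\Big)\qquad\text{on }Q'.
\]

Put $v=\psi'-V_Q+\beta^{-1}\log(\beta s^2/(2e^2))$. The first entry of the minimum equals $e^{\beta v}/(\beta s^2)\ge s^{-2}v$. If $\beta_0$ is large, the other two exceed any given multiple of $s^{-2}$, while $v\le C$ on $Q$ by \eqref{eq:up}. So $\rho'\ge s^{-2}\one_{Q'}v$ on $\Om$, and the maximum principle gives $v\le w_s^{Q'}$. By Proposition \ref{prop:w}(a), $v\le Cs^\alpha=C/\beta$ on $Q$. This is the bound $q\ge W_*$.

Lemma \ref{lem:avg} now applies, and $\rho'\le e^{\beta\sup(\psi'-V)}\lesssim1/(\beta s^2)\le\beta^4$. The first inequality gives $\sup(\psi'-V)\ge\beta^{-1}\log\kappa_0$. The bound on $\rho'$ shows that $\psi'$ oscillates by $O(\beta^4)$. Hence $q\lesssim\beta^4$.
\end{proof}

Now let $q_i=V-\psi_i+a$, and let $u^{(i)}$ be the corresponding Landscape functions. By Lemmas \ref{lem:avg} and \ref{lem:apriori}, $\beta^{-4}\lesssim u^{(i)}\le1/W_*$. For $W=1/u\ge W_*$,
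\[
 0<\frac d{du}N(\beta(a-1/u))\le\beta W^2e^{\beta(a-W)}\le\beta W_*^2e^{\beta(a-W_*)}\lesssim s^{-2}.
\]
Also $(-\eps^2\Delta+q_1)(u^{(1)}-u^{(2)})=u^{(2)}\zeta$. Let $\Pi_x$ be the measure $G_{q_1}(x,y)u^{(2)}(y)\,dy$ divided by its total mass, which lies between $c\beta^{-8}$ and $C$. Write $\Pi\zeta(x)=\int\zeta\,d\Pi_x$. The mean value theorem gives
\[
 \Delta\zeta=\rho^{(1)}-\rho^{(2)}=\widetilde m\,\Pi\zeta,\qquad0<\widetilde m\lesssim s^{-2}.
\]
Hence $(-\Delta+\widetilde m)\zeta=\widetilde m(\zeta-\Pi\zeta)$, and the maximum principle gives $\|\zeta\|_\infty\le\|\zeta-\Pi\zeta\|_\infty$.

By \eqref{eq:avg}, $\Pi_x(|y-x|\ge t)\lesssim\min(1,\beta^8e^{-ct/\eps})$. So $\int|y-x|\,\Pi_x(dy)\lesssim\eps\log\beta\le\lambda$, and
\[
 \|\zeta\|_\infty\lesssim\lambda\|\nabla\zeta\|_\infty\lesssim\lambda\big(s^{-1}\|\zeta\|_\infty+s\|\Delta\zeta\|_\infty\big)\lesssim\frac\lambda s\|\zeta\|_\infty\le\eps^\sigma\|\zeta\|_\infty .
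\]
As $\eps$ is small, $\zeta=0$. \qed

\section{Optimality: proof of Theorem \ref{thm:sharp}}\label{sec:sharp}

By uniqueness, $\psi$ does not depend on $x_3$, and we work in the plane. In the disc $|x|<1/2$ the wire is the quadrant $K=\{x_1,x_2\ge0\}$. We claim that
\begin{equation}\label{eq:claim}
 \rho\gtrsim\beta^2\qquad\text{on }K\cap\{|x|\le\beta^{-3/2}\}.
\end{equation}
This gives $\|\rho_+\|_{L^2(\Sigma)}^2\gtrsim\beta^{5/2}$. Since $J_{\min}=\delta\ge\kappa_0/c_L\gtrsim1$, Theorem \ref{thm:lead} then yields
\[
 \|\Delta(\phi_{\rm REHF}-\phi_X)\|_2=\|\rho_{\rm REHF}-\rho_X\|_2\gtrsim\eps^{1/2}\beta^{3/2},
\]
and the upper bound is Theorem \ref{thm:main}. The claim also gives $\|\rho\|_2\gtrsim\beta^{1/2}$. This implies the last assertion of the theorem, because $\|\rho_X-\rho\|_2\lesssim1$ for all three equations when $\eps\beta^3\le1$. It remains to prove \eqref{eq:claim}.

\textbf{Step 1: growth away from the edge.} Let $Q$ be a cube of the wire. Then $w_1^Q\le C_L\kappa_0\le\delta/2$ if $c_L$ is small. By \eqref{eq:barrier} with $s=1$,
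\begin{equation}\label{eq:outside}
 \rho\le e^{-\beta\delta/2}\le\kappa_0/2\qquad\text{outside the wires.}
\end{equation}
The constant $\psi_-=V_{\min}+\beta^{-1}\log\kappa_0$ is a subsolution of \eqref{eq:PB}, so $\psi\ge\psi_-$. Let $H$ be the function \eqref{eq:H}. In the sector $\{|x|<1/2\}\setminus K$ we have $-\Delta\psi\ge\kappa_0/2$. The function $(1-4|x|^2)H$ vanishes on the boundary of this sector, and inside it
\[
 -\Delta\big[(1-4|x|^2)H\big]=\tfrac{80}3H\le\tfrac{80}3 .
\]
By comparison, there is a constant $c_1>0$ such that
\begin{equation}\label{eq:growth}
 \psi\ge\psi_-+c_1H\qquad\text{for }|x|\le1/4 .
\end{equation}

\textbf{Step 2: a subsolution at the scale $\beta^{-3/2}$.} Put $R=\beta^{3/2}/4$ and
\[
 v(y)=\beta\big(\psi(\beta^{-3/2}y)-V_{\min}\big)-2\log\beta,\qquad|y|\le R .
\]
Then $\rho=\beta^2e^v$ in $K$. By \eqref{eq:outside}, \eqref{eq:growth} and the homogeneity of $H$,
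\[
 \Delta v\le e^v\one_K,\qquad v\ge c_1H-2\log\beta-C .
\]
The distribution $\Delta H$ is $\frac23|y|^{-1/3}$ times arc length on $\partial K$, and it has infinite mass. So we can fix a compactly supported probability measure $\nu$ on $\partial K$, with bounded density, such that $12\pi\nu\le c_1\Delta H$. Define the continuous function
\[
 v_0(y)=c_1H(y)+\log(1+|y|^2)-6\int\log|y-y'|\,\nu(dy')-C_0 .
\]
It satisfies
\[
 \Delta v_0\ge4(1+|y|^2)^{-2},\qquad v_0=c_1H-2\log(1+|y|^2)-C_0+O(1).
\]
Since $H=0$ on $K$, a large constant $C_0$ ensures $\Delta v_0\ge e^{v_0}\one_K$. On $|y|=R$ we have $v_0\le c_1H-6\log\beta+C\le v$. The difference $v_0-v$ is subharmonic where it is positive, so $v\ge v_0$ in the disc. In particular $v\ge-C$ for $|y|\le1$, which is \eqref{eq:claim}. \qed

\appendix

\section{The exponent at the corner of a cube}\label{app}

Let $O=\mathbb S^2\cap K_3$. Recall that $E_0$ is the infimum of $\int|\nabla f|^2/\int f^2$ over the non-zero $f\in H^1(\mathbb S^2)$ that vanish on $O$. This eigenvalue problem is classical; see \cite{Fi} and \cite{BPRT}. Numerically, the positive root of $t(t+1)=E_0$ is about $0.454$, which is only slightly larger than $4/9$. We give a proof of the inequality we need that can be checked by hand. It applies Weinstein's method of intermediate problems \cite{WS} with a single constraint.

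\begin{lemma}\label{lem:corner}
$E_0>\frac49\cdot\frac{13}9=\frac{52}{81}$.
\end{lemma}

\begin{proof}
Give $\mathbb S^2$ its normalized area, and let $\nu$ be normalized arc length on $\partial O$, which consists of three quarter circles. By the trace theorem, $\nu\in H^{-1}(\mathbb S^2)$. With $P_l$ the Legendre polynomials, put
\[
 m_l=\iint P_l(x\cdot y)\,\nu(dx)\nu(dy),\qquad t_l=\frac{(2l+1)m_l}{l(l+1)}\qquad(l\ge1).
\]
The component of $\nu$ in the spherical harmonics of degree $l$ has squared norm $(2l+1)m_l$. In particular $t_l\ge0$.

Let $f=\sum_{l\ge0}f_l$ be the expansion of a function in $H^1(\mathbb S^2)$ that vanishes on $O$. Then $f_0=-\sum_{l\ge1}\int f_l\,d\nu$. For $0<E<2$, the Cauchy-Schwarz inequality gives
\[
 f_0^2\le T(E)\sum_{l\ge1}(l(l+1)-E)\|f_l\|^2,\qquad T(E):=\sum_{l\ge1}\frac{l(l+1)}{l(l+1)-E}\,t_l .
\]
If $T(E)\le1/E$, it follows that $\int|\nabla f|^2\ge E\int f^2$. By continuity, it suffices to show that $T(\frac{52}{81})<\frac{81}{52}$.

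We have $\int x_i\,d\nu=\frac4{3\pi}$, $\int x_i^2\,d\nu=\frac13$, and $\int x_ix_k\,d\nu=\frac1{3\pi}$ for $i\ne k$. Hence $m_1=\frac{16}{3\pi^2}$ and $m_2=\frac1{\pi^2}$, so that
\[
 t_1=\frac8{\pi^2},\qquad t_2=\frac5{6\pi^2}.
\]
The Green function of the sphere is $\sum_{l\ge1}\frac{2l+1}{l(l+1)}P_l(x\cdot y)=-1-\log\frac{1-x\cdot y}2$. Therefore
\[
 T(0)=-1+\tfrac13I_1+\tfrac23I_2,
\]
where $I_1$ and $I_2$ are the means of $-\log\frac{1-x\cdot y}2$ for two points on the same arc and on different arcs. In these two cases $x\cdot y=\cos(\vartheta-\vartheta')$ and $x\cdot y=\cos\vartheta\cos\vartheta'$, with $\vartheta,\vartheta'$ independent and uniform in $[0,\pi/2]$.

The Fourier series $-\log\frac{1-\cos t}2=2\log2+2\sum_{n\ge1}\frac{\cos nt}n$ gives
\[
 I_1=2\log2+\frac{16}{\pi^2}\sum_{n\ge1}\frac{1-\cos(n\pi/2)}{n^3}=2\log2+\frac{35}{2\pi^2}\sum_{n\ge1}\frac1{n^3}<3.518 .
\]
Let $c_n$ be the mean of $\cos^n\vartheta$. Wallis' formula gives $c_n^2\le c_nc_{n-1}=\frac2{\pi n}$. We use this for $n\ge5$ and the exact values for $n\le4$:
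\[
 I_2=\log2+\sum_{n\ge1}\frac{c_n^2}n\le\log2+\frac4{\pi^2}+\frac18+\frac{16}{27\pi^2}+\frac9{256}+\frac2\pi\Big(\frac{\pi^2}6-\frac{205}{144}\Big)<1.46 .
\]
Thus $T(0)<1.146$.

At $E=\frac{52}{81}$, the factor $\frac{l(l+1)}{l(l+1)-E}$ equals $\frac{81}{55}$ for $l=1$ and $\frac{243}{217}$ for $l=2$. It is at most $\frac{243}{230}$ for $l\ge3$. Consequently
\begin{align*}
 T(\tfrac{52}{81})&\le\tfrac{243}{230}\,T(0)+\big(\tfrac{81}{55}-\tfrac{243}{230}\big)t_1+\big(\tfrac{243}{217}-\tfrac{243}{230}\big)t_2\\
 &<1.211+0.338+0.006=1.555<\tfrac{81}{52}. \qedhere
\end{align*}
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ag} I. Agbanusi (2014). Rate of convergence for large coupling limits in Sobolev spaces. \texttt{[arXiv:1402.3320]}

\bibitem{ADJMF} D. Arnold, G. David, D. Jerison, S. Mayboroda, M. Filoche (2016). Effective confining potential of quantum states in disordered media. Phys. Rev. Lett. {\bf 116}, 056602.

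\bibitem{BPRT} B. Bogosel, V. Perrollaz, K. Raschel, A. Trotignon (2018). 3D positive lattice walks and spherical triangles. \texttt{[arXiv:1804.06245]}

\bibitem{CMWZ} I. Chenn, S. Mayboroda, W. Wang, S. Zhang (2023). On an effective equation of the reduced Hartree-Fock theory. Adv. Nonlinear Stud. {\bf 23}, 20220070. Preprint version: On a novel effective equation of the reduced Hartree-Fock theory. \texttt{[arXiv:2106.13887]}

\bibitem{Fi} G. Fichera (1975). Asymptotic behaviour of the electric field and density of the electric charge in the neighbourhood of singular points of a conducting surface. Russian Math. Surveys {\bf 30}, no. 3.

\bibitem{FM} M. Filoche, S. Mayboroda (2012). Universal mechanism for Anderson and weak localization. Proc. Natl. Acad. Sci. USA {\bf 109}, 14761--14766.

\bibitem{PS1} M. Filoche, M. Piccardo, Y.-R. Wu, C.-K. Li, C. Weisbuch, S. Mayboroda (2017). Localization landscape theory of disorder in semiconductors I: Theory and modeling. Phys. Rev. B {\bf 95}, 144204.

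\bibitem{GT} D. Gilbarg, N. S. Trudinger (1983). Elliptic Partial Differential Equations of Second Order, second edition. Springer.

\bibitem{Lev} A. Levitt (2020). Screening in the finite-temperature reduced Hartree-Fock model. Arch. Ration. Mech. Anal. {\bf 238}, 901--927.

\bibitem{LMT} M. Lewin, P. S. Madsen, A. Triay (2019). Semi-classical limit of large fermionic systems at positive temperature. \texttt{[arXiv:1902.00310]}

\bibitem{NBMG} A. V. Nenashev, S. D. Baranovskii, K. Meerholz, F. Gebhard (2022). Quantum states in disordered media. II. Spatial charge carrier distribution. \texttt{[arXiv:2212.00643]}

\bibitem{Nier} F. Nier (1993). A variational formulation of Schr\"odinger-Poisson systems in dimension $d\le3$. Comm. Partial Differential Equations {\bf 18}, 1125--1147.

\bibitem{PS2} M. Piccardo, C.-K. Li, Y.-R. Wu, J. S. Speck, B. Bonef, R. M. Farrell, M. Filoche, L. Martinelli, J. Peretti, C. Weisbuch (2017). Localization landscape theory of disorder in semiconductors II: Urbach tails of disordered quantum well layers. Phys. Rev. B {\bf 95}, 144205.

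\bibitem{Shen} Z. Shen (1995). $L^p$ estimates for Schr\"odinger operators with certain potentials. Ann. Inst. Fourier {\bf 45}, 513--546.

\bibitem{Sim} B. Simon (1982). Schr\"odinger semigroups. Bull. Amer. Math. Soc. {\bf 7}, 447--526.

\bibitem{St} S. Steinerberger (2017). Localization of quantum states and landscape functions. Proc. Amer. Math. Soc. {\bf 145}, 2895--2907.

\bibitem{WS} A. Weinstein, W. Stenger (1972). Methods of Intermediate Problems for Eigenvalues. Academic Press.

\end{thebibliography}

\end{document}
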